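\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{punto}[theorem]{}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\Div}{\text{\textup{-}}\mathrm{Div}}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gen}{Gen}

\begin{document}
\title[Tilting Modules over APD's: an Elementary Proof]
{An Elementary Classification of Tilting Modules over Almost Perfect Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Abuhlail--Jarrar classification of
\emph{tilting modules} and \emph{tilting classes} over almost perfect
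domains. Earlier proofs rest on the theorem that tilting modules are of
finite type. We replace that theorem by a short elimination argument for
infinite systems of linear equations. The rest is derived from the basic
properties of perfect rings.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, $R$ is a commutative ring with $1\neq 0$ and $\Max(R)$ is
its set of maximal ideals. We write $\mathcal{P}$ (resp. $\mathcal{P}_1$)
for the class of $R$-modules of finite projective dimension (resp. of
projective dimension at most $1$). For a module $L$, we let $\Gen(L)$ be the
class of quotients of direct sums of copies of $L$, and
\[
L^{\perp}:=\{M\mid \Ext^1_R(L,M)=0\},\qquad
L^{\perp_\infty}:=\{M\mid \Ext^i_R(L,M)=0\text{ for all }i\geq 1\}.
\]
When $R$ is a domain, $Q$ is its field of quotients and
$R^{\times}:=R\setminus\{0\}$. For $X\subseteq\Max(R)$ we then put
$X':=\Max(R)\setminus X$ and
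\[
R_{(X)}:=\bigcap_{\m\in X}R_\m\quad(:=Q\text{ if }X=\varnothing),\qquad
T(X):=R_{(X)}\oplus R_{(X)}/R.
\]
The divisibility classes attached to $X$ and to a multiplicative subset
$S\subseteq R^\times$ are
\[
X\Div:=\{M\mid \m M=M\text{ for all }\m\in X\},\qquad
\mathcal{D}_S:=\{M\mid sM=M\text{ for all }s\in S\}.
\]

\emph{Almost perfect domains} (\emph{APD}'s), studied by S.~Bazzoni and
L.~Salce \cite{BS2003}, are the domains all of whose proper factor rings are
perfect. They include the one-dimensional Noetherian domains. Classifying
the tilting modules is delicate already for $R=\mathbb{Z}$. R.~G\"obel and
J.~Trlifaj \cite{GT2000} did it under the axiom of constructibility, and
S.~Bazzoni, P.~Eklof and J.~Trlifaj \cite{BET2005} did it in ZFC, for all
Dedekind domains. Answering a question of Salce, J.~Abuhlail and M.~Jarrar
\cite{AJ2011} proved the following.

\medskip
\noindent\textbf{MAIN THEOREM.} Let $R$ be an APD with $R\neq Q$.
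\begin{enumerate}
\item Every tilting $R$-module is $1$-tilting. The modules $T(X)$, for
$X\subseteq\Max(R)$, are tilting, and every tilting module is equivalent to
exactly one of them.
\item The assignment $X\mapsto X\Div$ is a bijection from the power set of
$\Max(R)$ onto the collection of tilting classes.
\item If $R$ is coprimely packed, then the tilting modules are, up to
equivalence, the Fuchs--Salce modules $\delta_S$, where $S$ runs over the
multiplicative subsets of $R^\times$.
\end{enumerate}
\medskip

The proof in \cite{AJ2011} passes to the local case by a localization
theorem for tilting modules, and there applies the \emph{finite type
theorem}. It also quotes the fact that over an APD the modules of weak
dimension at most $1$ lie in $\mathcal{P}_1$, the projectivity of flat
$1$-tilting modules, and a theorem of \cite{AHT2005} to see that $T(X)$ is
tilting. Later M.~Hrbek \cite{Hrb2016} classified the $1$-tilting classes
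over every commutative ring, and Hrbek and J.~\v{S}\v{t}ov\'{\i}\v{c}ek
\cite{HS2020} classified the $n$-tilting classes. From this Hrbek
\cite[Section 2]{Hrb2018} deduced the classification over all
one-dimensional $h$-local domains, a class larger than that of APD's.

These later proofs also start from the finite type theorem, which carries
the main difficulty. It is proved by a set-theoretic reduction to countably
presented modules (\cite{BET2005}, \cite{ST2007}), followed by an analysis of
Mittag-Leffler inverse systems (\cite{BH2008}, \cite{BS2007}). A more direct
treatment, which still passes through countable type, is given in
\cite{SS2008}.

Our proof uses none of these results. We observe that the Main Theorem comes
down to showing that a tilting class contains one particular ring $R_{(X)}$,
and that this ring is a pure submodule of a product of modules which are
easily seen to be in the class. So it is enough to know that $1$-tilting
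classes are closed under pure submodules. That statement is due to Bazzoni
and D.~Herbera \cite{BH2008}, building on \cite{BET2005}. We prove it from
scratch in less than a page (Theorem \ref{pure}), by putting an infinite
linear system in triangular form. This argument is the main simplification,
and we have not seen it elsewhere. Apart from textbook module theory, we
quote only Bass's description of perfect rings, the countable case of
Eklof's lemma, and the equivalence of the two usual definitions of a tilting
module.

Section 2 recalls these facts. In Section 3 we compute one $\Ext$ group over
an APD and deduce that $\mathcal{P}=\mathcal{P}_1$. In Section 4 we show that
$T(X)$ and $\delta_S$ are tilting, give the elimination argument, and prove
the Main Theorem (Theorem \ref{MAIN}).

\section{Preliminaries}

This section fixes the definitions and states the results that we quote.

\begin{definition}
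(\cite{Bas1960}, \cite{BS2003}) A ring is \textbf{perfect} if all its modules
have projective covers. A domain $R$ is \textbf{almost perfect} if $R/I$ is
perfect for each ideal $I\neq 0$.
\end{definition}

\begin{lemma}\label{perfect}
\emph{(Bass \cite{Bas1960})} Let $\Lambda$ be a commutative perfect ring.
\begin{enumerate}
\item $\Lambda$ is a finite product of local perfect rings with nil maximal
ideals.
\item Each non-zero $\Lambda$-module has a simple submodule and a maximal
submodule.
\item Each $\Lambda$-module of finite projective dimension is projective.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are standard; see also \cite[Theorem 1.1]{BS2003}. We
recall the argument for (3). We may assume that $(\Lambda,\mathfrak{n})$ is
local and, by induction, that the module $L$ has projective dimension at most
$1$. The kernel of a projective cover $P\to L$ is projective, hence free. It
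lies in $\mathfrak{n}P$, so it is annihilated by the non-zero socle of
$\Lambda$. Thus it is zero.
\end{proof}

\begin{lemma}\label{eklof}
\emph{(Eklof; see \cite[Lemma 3.1.2]{GT2006})} Let $L$ be the union of a
chain of submodules $0=L_0\subseteq L_1\subseteq\cdots$. If
$\Ext^1_R(L_{k+1}/L_k,M)=0$ for all $k\geq0$, then $\Ext^1_R(L,M)=0$.
\end{lemma}

\begin{punto}\label{pd1}
If $L\in\mathcal{P}_1$, then $L^\perp=L^{\perp_\infty}$, and this class is
closed under quotients. Conversely, if $L^\perp$ contains all quotients of
injective modules, then $L\in\mathcal{P}_1$ by dimension shifting.
\end{punto}

\begin{punto}\label{tilting}
Let $n\geq1$. A module $T$ is $n$-\textbf{tilting} if $T^{\perp_\infty}$ is
the class of modules $M$ that admit an exact sequence
$T^{(I_n)}\to\cdots\to T^{(I_1)}\to M\to0$. It is \textbf{tilting} if it is
$n$-tilting for some $n$. (The $0$-tilting modules, i.e. the projective
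generators, are $1$-tilting.) By \cite[Theorem 3.11]{Baz2004} this agrees
with the usual axiomatic definition, whose first axiom is that $T$ has
projective dimension at most $n$. We shall use only the following properties
of a tilting module:
\begin{equation}\label{used}
T\in\mathcal{P}\qquad\text{and}\qquad
T^{(I)}\in T^{\perp_\infty}\subseteq\Gen(T)\ \text{ for every set }I.
\end{equation}
The \textbf{tilting class} of $T$ is $T^{\perp_\infty}$, and tilting modules
with the same class are \textbf{equivalent}. By \ref{pd1}, any module $T$
with $\Gen(T)=T^\perp$ is $1$-tilting, with tilting class $T^\perp$.
\end{punto}

\begin{punto}
A submodule $N\subseteq M$ is \textbf{pure} if every finite system of
$R$-linear equations with constants in $N$ that is solvable in $M$ is
solvable in $N$. The ring $R$ is \textbf{coprimely packed} if an ideal
contained in a union of maximal ideals is always contained in one of them.
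\end{punto}

\section{Modules over APD's}

In this section $R$ is an APD with $R\neq Q$. For $r\in R^\times$, Lemma
\ref{perfect} (1) gives a finite product decomposition
\begin{equation}\label{product}
R/rR\simeq\prod_{\m\ni r}R_\m/rR_\m .
\end{equation}
We begin with some well-known consequences.

\begin{lemma}\label{basic}
Let $M$ be an $R$-module.
\begin{enumerate}
\item If $M$ is torsion, then the localization maps induce an isomorphism
$M\simeq\bigoplus_{\m\in\Max(R)}M_\m$.
\item If $0\neq r\in\m\in\Max(R)$, then $R_\m[1/r]=Q$.
\item If $0\neq r\in\m\in\Max(R)$, then $(M/rM)_\m=0$ if and only if
$\m M=M$. Hence, for $r\in R^\times$, we have $rM=M$ if and only if $\m M=M$
for all maximal ideals $\m$ containing $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{product}, this holds for modules annihilated by some $r\neq0$.
A torsion module is a directed union of such modules.

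(2) By Lemma \ref{perfect} (1), every non-zero prime of $R$ is maximal. So
the domain $R_\m[1/r]$ has no non-zero prime, and is a field.

(3) The module $E:=(M/rM)_\m$ over the local perfect ring $R_\m/rR_\m$
satisfies $E/\m E\simeq M/\m M$. By Lemma \ref{perfect} (2), $E=0$ if and
only if $E/\m E=0$.
\end{proof}

For a torsion-free module $N$, write $QN:=Q\otimes_RN$. Lemma \ref{basic} (1)
gives
\begin{equation}\label{decomp}
QN/N\simeq\bigoplus_{\m\in\Max(R)}QN/N_\m .
\end{equation}
The next lemma will both bound projective dimensions and show that $T(X)$ is
tilting.

\begin{lemma}\label{ext}
Let $N\in\mathcal{P}$ be torsion-free and let $\m\in\Max(R)$. If $\m M=M$,
then $\Ext^1_R(QN/N_\m,M)=0$.
\end{lemma}

\begin{proof}
Choose $0\neq r\in\m$ and put $\Lambda:=R_\m/rR_\m$. Since
$\Ext^1_R(R/rR,M)\simeq M/rM$, we get from \eqref{product} and Lemma
\ref{basic} (3) that
\[
\Ext^1_R(\Lambda,M)\simeq(M/rM)_\m=0 .
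\]
As $N$ is torsion-free, $\Tor^R_i(R/rR,N)=0$ for $i\geq1$. So a finite
projective resolution of $N$ reduces modulo $r$ to one of $N/rN$ over $R/rR$.
By Lemma \ref{perfect} (3), $N/rN$ is projective over $R/rR$. Hence
$N_\m/rN_\m$ is projective over $\Lambda$, and
$\Ext^1_R(N_\m/rN_\m,M)=0$. By Lemma \ref{basic} (2), $QN/N_\m$ is the union
of the chain $(r^{-k}N_\m/N_\m)_{k\geq0}$, whose factors are isomorphic to
$N_\m/rN_\m$. Now apply Lemma \ref{eklof}.
\end{proof}

The following equality is proved in \cite{AJ2011} by way of injective and
weak dimensions. The two exact sequences that we use instead appear, for a
different purpose, in \cite[Section 2]{Hrb2018}.

\begin{proposition}\label{findim}
$\mathcal{P}=\mathcal{P}_1$.
\end{proposition}

\begin{proof}
A quotient $M$ of an injective module is divisible, so $\m M=M$ for all
$\m\in\Max(R)$. By \eqref{decomp}, Lemma \ref{ext} and \ref{pd1}, it follows
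that $QN/N\in\mathcal{P}_1$ for every torsion-free $N\in\mathcal{P}$. Taking
$N=R$, we see that $Q$, and hence every $Q$-vector space, lies in
$\mathcal{P}_1$.

Write a given module in $\mathcal{P}$ as $F/N$ with $F$ free. Then $F$ and
$N$ are torsion-free and lie in $\mathcal{P}$. Consider the exact sequences
\begin{gather*}
0\to QN/N\to QF/N\to QF/QN\to0,\\
0\to F/N\to QF/N\to QF/F\to0 .
\end{gather*}
The first gives $QF/N\in\mathcal{P}_1$. Since also $QF/F\in\mathcal{P}_1$,
the second gives $F/N\in\mathcal{P}_1$.
\end{proof}

\section{Tilting Modules}

We first check that the modules named in the Main Theorem are tilting, and
compute their classes.

\begin{proposition}\label{TX}
Let $R$ be an APD with $R\neq Q$ and let $X\subseteq\Max(R)$. Then $T(X)$ is
$1$-tilting, and
\[
T(X)^\perp=\Gen(R_{(X)})=X'\Div .
\]
\end{proposition}

\begin{proof}
Put $A:=R_{(X)}$. Clearly $\Gen(T(X))=\Gen(A)$, and the exact sequence
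$0\to R\to A\to A/R\to0$ shows that $T(X)^\perp=(A/R)^\perp$. So it suffices
to prove
\[
X'\Div\subseteq(A/R)^\perp\subseteq\Gen(A)\subseteq X'\Div .
\]
In the decomposition \eqref{decomp} of $Q/R$, the submodule $A/R$ consists of
the elements whose components at $X$ vanish. Thus
$A/R\simeq\bigoplus_{\m\in X'}Q/R_\m$, and Lemma \ref{ext} gives the first
inclusion. If $M\in(A/R)^\perp$, then every map $R\to M$ extends to $A$,
which gives the second. For $\m\in X'$ the map $A\to Q/R_\m$ is onto, so
$Q=A+R_\m=A_\m$. Hence $A/\m A\simeq A_\m/\m A_\m=0$, which gives the third.
\end{proof}

\begin{example}\label{delta}
(\cite{FS1992}) Let $R$ be a domain and $S\subseteq R^\times$ a
multiplicative subset. The \textbf{Fuchs--Salce module} $\delta_S$ has one
generator $e_\sigma$ for each finite sequence $\sigma$ in $S$, including the
empty one. Its relators are $se_{(\sigma,s)}-e_\sigma$, for all $\sigma$ and
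all $s\in S$. Fuchs and Salce showed that
\[
\Gen(\delta_S)=\delta_S^\perp=\mathcal{D}_S ,
\]
so that $\delta_S$ is $1$-tilting. For completeness, here is a verification.
The relators are linearly independent (look at a longest sequence). Hence
$M\in\delta_S^\perp$ if and only if every system
\[
sx_{(\sigma,s)}-x_\sigma=y_{(\sigma,s)}\qquad(y_{(\sigma,s)}\in M)
\]
is solvable in $M$. If $M\in\mathcal{D}_S$, we can solve it by induction on
the length, with $x_\varnothing$ prescribed. Thus $M\in\delta_S^\perp$ and,
taking $y=0$, also $M\in\Gen(\delta_S)$. The relators show that
$\Gen(\delta_S)\subseteq\mathcal{D}_S$. Finally, let $M\in\delta_S^\perp$,
$v\in M$ and $1\neq s\in S$. Solving $sx_{(s)}-x_\varnothing=v$ and
$s^2x_{(s^2)}-x_\varnothing=0$ gives $v\in sM$.
\end{example}

We come to the key step. Its statement is known \cite{BH2008}, and each
device in the proof has a precedent. Testing against a diagonal map into a
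direct sum is an idea from \cite{BH2008}. The element $u\in M^M$ is a
standard tool, used for instance in \cite[Section 3]{Hrb2016}. Step 2 is the
familiar passage to countable closures, as in Kaplansky \cite{Kap1958}; it
says that a directed graph with finite out-degrees has countable colouring
number in the sense of Erd\H{o}s and Hajnal \cite{EH1966}. The point is that
together they solve the whole system at once, whatever its cardinality.

\begin{theorem}\label{pure}
Over any ring $R$, let $T\in\mathcal{P}_1$ be such that $T^\perp$ is closed
under direct sums. Then $T^\perp$ is closed under pure submodules.
\end{theorem}

\begin{proof}
Adding a large free module to both terms of a projective resolution
(Eilenberg's trick), we obtain an exact sequence
$0\to R^{(I)}\to R^{(J)}\to T\to0$. The first map is given by a matrix
$(a_{kj})_{k\in I,\,j\in J}$ with finitely many non-zero entries in each row.
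A module $M$ lies in $T^\perp$ if and only if the map
\[
\alpha\colon M^J\to M^I,\qquad \alpha(x)_k:=\sum_{j\in J}a_{kj}x_j,
\]
is surjective. Let $M\in T^\perp$ and let $N\subseteq M$ be pure.

\smallskip
\textbf{Step 1.} \emph{There are subsets $J_i\subseteq J$, for $i\in I$, such
that:}
\begin{enumerate}
\item[(a)] \emph{each $j\in J$ lies in only finitely many $J_i$;}
\item[(b)] \emph{for all $i\in I$ and $v\in M$, some $x\in M^J$ vanishing
outside $J_i$ satisfies $\alpha(x)_i=v$ and $\alpha(x)_k=0$ for $k\neq i$.}
\end{enumerate}

Let $P:=M^M$ and $u:=(v)_{v\in M}\in P$. The class $T^\perp$ is closed under
products and direct sums, so $P^{(I)}\in T^\perp$. Let $u_k\in P^{(I)}$ have
$u$ in coordinate $k$ and $0$ elsewhere. Choose elements $z_j\in P^{(I)}$
with
\[
\sum_{j\in J}a_{kj}z_j=u_k\qquad\text{for all }k\in I,
\]
and set $J_i:=\{j\in J\mid z_j(i)\neq0\}$. Then (a) holds because each $z_j$
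has finite support. For (b), let $x_j\in M$ be the $v$-th coordinate of
$z_j(i)\in M^M$.

\smallskip
\textbf{Step 2.} \emph{For $k,i\in I$, write $k\to i$ if $a_{kj}\neq0$ for
some $j\in J_i$. There is a well-ordering $<$ of $I$ such that, for each $i$,
only finitely many $k<i$ satisfy $k\to i$.}

Each row of the matrix has finite support, so by (a) only finitely many
arrows leave each $k$. Hence the set $C_h$ of indices reachable from $h\in I$
by a path of length $\geq0$ is countable. Fix any well-ordering $\prec$ of
$I$. The blocks $D_h:=C_h\setminus\bigcup_{g\prec h}C_g$ are disjoint and
cover $I$. Order each block in type at most $\omega$, and let $<$ list the
blocks one after another according to $\prec$.

Suppose that $k\to i$ and $k\in D_h$. Then $i\in C_h$, so $i$ lies in $D_h$
or in an earlier block. If also $k<i$, then $k$ and $i$ must lie in the same
block. There $i$ has only finitely many predecessors.

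\smallskip
\textbf{Step 3.} \emph{Every $y\in N^I$ lies in $\alpha(N^J)$.}

By recursion along $<$, we construct elements $x^i\in N^J$ vanishing outside
$J_i$. By (a), any subfamily of these can be summed coordinatewise. Since
rows have finite support, $\alpha$ commutes with such sums. Given $x^h$ for
all $h<i$, put
\[
v_i:=y_i-\alpha\Big(\sum_{h<i}x^h\Big)_i\in N,
\]
and consider the system
\begin{equation}\label{system}
\sum_{j\in J_i}a_{ij}x_j=v_i,\qquad
\sum_{j\in J_i}a_{kj}x_j=0\quad(k<i).
\end{equation}
By Step 2, all but finitely many of these equations read $0=0$, so
\eqref{system} is a finite system. It is solvable in $M$ by (b), hence in $N$
by purity. Let $x^i$ be a solution in $N$, extended by zero to $J$.

Now put $x:=\sum_{h\in I}x^h\in N^J$. By \eqref{system} we have
$\alpha(x^i)_i=v_i$, and $\alpha(x^h)_i=0$ for $h>i$. Therefore
\[
\alpha(x)_i=\alpha\Big(\sum_{h<i}x^h\Big)_i+v_i=y_i
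\qquad\text{for all }i\in I .
\]
Thus $N\in T^\perp$.
\end{proof}

\begin{theorem}\label{MAIN}
Let $R$ be an APD with $R\neq Q$.
\begin{enumerate}
\item Every tilting $R$-module is $1$-tilting, and is equivalent to exactly
one of the tilting modules $T(X)$, $X\subseteq\Max(R)$.
\item The assignment $X\mapsto X\Div$ is a bijection from the power set of
$\Max(R)$ onto the collection of tilting classes. Its inverse is
\[
\mathcal{T}\mapsto\{\m\in\Max(R)\mid \m M=M\text{ for all }M\in\mathcal{T}\}.
\]
\item If $R$ is coprimely packed, then every tilting $R$-module is equivalent
to the tilting module $\delta_S$ for some multiplicative subset
$S\subseteq R^\times$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) and (2). Let $T$ be a tilting module with tilting class $\mathcal{T}$. By
Proposition \ref{findim}, $T\in\mathcal{P}_1$. So $\mathcal{T}=T^\perp$ is
closed under quotients, and \eqref{used} gives $\mathcal{T}=\Gen(T)$. Thus
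$T$ is $1$-tilting. The class $\mathcal{T}$ contains the injective module $Q$
and is closed under direct sums, quotients, extensions and products. By
Theorem \ref{pure} it is closed under pure submodules. Set
\[
X:=\{\m\in\Max(R)\mid \m T\neq T\},\qquad A:=R_{(X)} .
\]
Then $\mathcal{T}\subseteq X'\Div=\Gen(A)$ by Proposition \ref{TX}. Equality
will follow once we show that $A\in\mathcal{T}$.

\smallskip
\textbf{Claim 1.} \emph{$A/rA\in\mathcal{T}$ for every $r\in R^\times$.}

Let $L$ be the sum of all submodules of $A/rA$ that lie in $\mathcal{T}$.
Then $L\in\mathcal{T}$. Suppose that $L\neq A/rA$. By Lemma \ref{perfect} (2)
there is a submodule $L'\supseteq L$ of $A/rA$ with $L'/L\simeq R/\m$, for
some maximal ideal $\m\ni r$. Then $(A/rA)_\m\neq0$, so $\m A\neq A$ by Lemma
\ref{basic} (3). Since $A\in X'\Div$, this forces $\m\in X$. Hence $R/\m$ is a
quotient of the non-zero vector space $T/\m T$, and lies in $\mathcal{T}$.
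But then $L'\in\mathcal{T}$, contrary to the choice of $L$.

\smallskip
\textbf{Claim 2.} \emph{The diagonal embedding
$A\to Q\times\prod_{r\in R^\times}A/rA$ is pure.}

Let $B$ be a $p\times q$ matrix over $R$ and let $b\in A^p$. Suppose that
$Bx=b$ is solvable in $Q$ and in every $A/rA$. By linear algebra, there is a
$q\times p$ matrix $G$ over $Q$ with $BGz=z$ for all $z\in BQ^q$. Choose
$r\in R^\times$ such that $rG$ has entries in $R$, and write $b=Bw+rz$ with
$w\in A^q$ and $z\in A^p$. Since $b\in BQ^q$, also $z\in BQ^q$. Hence
$b=B(w+rGz)$, and $w+rGz\in A^q$.

\smallskip
The two claims give $A\in\mathcal{T}$. So $\mathcal{T}=X'\Div$, and $T$ is
equivalent to $T(X)$. Conversely, for any $Y\subseteq\Max(R)$, Proposition
\ref{TX} shows that $Y\Div$ is the tilting class of $T(Y')$. This class
contains $R/\m$ for each maximal ideal $\m\notin Y$. So $Y$ is exactly the
set of maximal ideals $\m$ with $\m M=M$ for all $M\in Y\Div$. This proves
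(2) and the uniqueness in (1).

\smallskip
(3) Given $X\subseteq\Max(R)$, let
$S:=R^\times\setminus\bigcup_{\m\in X}\m$. This is a multiplicative subset,
and the maximal ideals that meet it are exactly those in $X'$. Indeed, for
$X\neq\varnothing$ this holds because $R$ is coprimely packed, and for
$X=\varnothing$ because $R$ is not a field. By Lemma \ref{basic} (3),
$\mathcal{D}_S=X'\Div$. So $\delta_S$ is equivalent to $T(X)$ by Example
\ref{delta} and Proposition \ref{TX}, and (3) follows from (1).
\end{proof}

\end{document}
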